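\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\renewcommand{\L}{{\cal L}}
\newcommand{\A}{{\cal A}}
\newcommand{\K}{{\cal K}}
\newcommand{\M}{{\cal M}}
\newcommand{\NB}{{\cal N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\rm E}}
\newcommand{\tr}{{\rm Trace}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\pfof}[1]{\noindent{\bf Proof of #1:} }
\newcommand{\qed}{\hfill$\square$\medskip}

\title{Sharp asymptotics for the loose Laplacian spectra of random hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $H^r(n,p)$ be the random $r$-uniform hypergraph. For $1\le s\le r/2$, its $s$-th Laplacian is the normalized Laplacian of the weighted graph in which two disjoint $s$-sets are joined once for each edge containing both. Let $\bar\lambda^{(s)}$ be the largest distance from $1$ of a nontrivial eigenvalue, and let $d=\binom{n-s}{r-s}p$. Lu and Peng proved that almost surely
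$$\bar\lambda^{(s)}\le \frac{s}{n-s}+(3+o(1))\sqrt{\frac{1-p}{d}}$$
when $d(1-p)\gg\log^4n$ and $1-p\gg n^{-2}\log n$. For all $r$ and $s$, we find the optimal constant in this inequality, and show that it is valid from the moment every $s$-set lies in an edge. For $1-p\gg n^{1-r}\log n$, we determine $\bar\lambda^{(s)}-\frac{s}{n-s}$ up to a factor $1+o(1)$. For $1-p=\Omega(n^{s-r}\log n)$, we locate every eigenvalue up to an error $o(\sqrt{(1-p)/d})$. For most pairs $(r,s)$, the optimal constant comes from $n-1$ outliers, and not from the edge of the Semicircle Law.
\end{abstract}

\section{Introduction}
The extreme eigenvalues of the random graph $G(n,p)$ have a long history. F\"uredi and Koml\'os \cite{fk} found the edge $2\sqrt{np(1-p)}$ of the nontrivial adjacency spectrum. Benaych-Georges, Bordenave, and Knowles \cite{bbk} showed that it persists for $np\gg\log n$. When $np$ has order $\log n$, vertices of large degree can create outliers; these were located by Alt, Ducatez, and Knowles \cite{adk} and by Tikhomirov and Youssef \cite{ty}. For the normalized Laplacian, Chung, Lu, and Vu \cite{clv} and Coja-Oghlan \cite{co} showed that the nontrivial eigenvalues are $1+O(1/\sqrt{np})$. Hoffman, Kahle, and Paquette \cite{hkp} extended this bound to the connectivity time of the random graph process.

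This paper concerns the loose Laplacians of hypergraphs, introduced by Lu and Peng \cite{rwalk,lp}. Fix integers $r$ and $s$ with $1\le s\le r/2$, and put
$$N=\binom ns,\qquad \Delta=\binom{n-s}{r-s},\qquad q_j=\binom{r-s-j}{s-j}\quad(0\le j\le s),\qquad q=q_0.$$
Let $H$ be an $r$-uniform hypergraph on $[n]$. The degree $d_S$ of an $s$-set $S$ is the number of edges containing it, and $S$ is {\em isolated} if $d_S=0$. Let $D$ be the diagonal matrix of these degrees. For disjoint $s$-sets $S,T$, let $W(S,T)$ count the edges containing $S\cup T$; the other entries of $W$ are $0$. If no $s$-set is isolated, the {\em $s$-th Laplacian} is
$$\L^{(s)}=I-(qD)^{-1/2}W(qD)^{-1/2}.$$
Write $0=\lambda^{(s)}_0\le\dots\le\lambda^{(s)}_{N-1}$ for its eigenvalues, and $\bar\lambda^{(s)}=\max_{k\ge1}|1-\lambda_k^{(s)}|$ for its {\em spectral radius}. The complete hypergraph $K^r_n$ has the eigenvalues $1-\kappa_j$ with multiplicities $m_j$, for $0\le j\le s$, where
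$$\kappa_j=(-1)^j\binom{n-s-j}{s-j}\Big/\binom{n-s}{s},\qquad m_j=\binom nj-\binom n{j-1}$$
(see \cite{lp}). Here $\kappa_1=-\frac s{n-s}$, and $|\kappa_j|$ has order $n^{-j}$. Let
$$\rho(H)=\max_k|\lambda_k^{(s)}(H)-\lambda_k^{(s)}(K^r_n)|,\qquad\mbox{so that}\qquad \bar\lambda^{(s)}(H)\le\frac s{n-s}+\rho(H).$$

In $H=H^r(n,p)$, the $r$-sets are edges independently with probability $p=p(n)\in(0,1)$. Put $d=\Delta p$. ``Almost surely'' means with probability tending to $1$. The main theorem of Lu and Peng \cite{lp} says that almost surely
\begin{equation}\label{eq:lp}
\rho(H)\le(3+o(1))\sqrt{\frac{1-p}d}\qquad\mbox{if } p(1-p)\gg\frac{\log^4n}{n^{r-s}}\mbox{ and }1-p\gg\frac{\log n}{n^2}.
\end{equation}
Their Semicircle Law shows that $3$ cannot be replaced by a number below $2/\sqrt q$.

Two later results bear on this gap. The general norm bound of Brailovskaya and van Handel \cite{brvh}, applied to $W-\E W$, has a leading term corresponding to the constant $2$; it also needs the factor $\log^4n$. For $s=1$ and $r\ge4$, Mukherjee, Pal, and Talukdar \cite{mpt} found that $W-\E W$ has two outliers when $H$ is dense enough. We know of no earlier determination of the optimal constant, or of the optimal range of $p$, for general $r$ and $s$.

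Our first result locates the whole spectrum. Define
$$\sigma=\sqrt{\frac{1-p}{qd}},\qquad \theta_j=\frac{\kappa_j-\kappa_s}\sigma,\qquad b_S=\frac{\Delta-d_S}{\Delta(1-p)}.$$
For real $\theta$ and $a\ge1$, let
$$\Phi(\theta,a)=u+\frac1u,\qquad\mbox{where}\quad u=\max\left\{1,\frac{\theta+\sqrt{\theta^2+4(a-1)}}2\right\}.$$
Let $z_1\ge\dots\ge z_{N-1}$ be the list consisting of
\begin{enumerate}
\item[(a)] $m_j$ copies of $\Phi(\theta_j,q_j)$ and $m_j$ copies of $-\Phi(-\theta_j,q_j)$, for $1\le j\le s-1$;
\item[(b)] the two numbers $\pm\Phi(0,b_S)$, for each $s$-set $S$ with $b_S>2$;
\item[(c)] the quantiles of orders $1/N',2/N',\dots,1$ of the Semicircle Law on $[-2,2]$, where $N'$ is chosen to make the total $N-1$.
\end{enumerate}
In the setting of the next theorem, parts (a) and (b) have only $o(N)$ terms.

\begin{theorem}\label{t1}
Suppose $1-p=\Omega(\log n/n^{r-s})$. Almost surely, either $H^r(n,p)$ has an isolated $s$-set, or
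\begin{equation}\label{eq:main}
\max_{1\le k\le N-1}\left|\lambda_k^{(s)}-(1-\kappa_s-\sigma z_k)\right|=o(\sigma).
\end{equation}
Moreover, if edges are added one at a time in uniformly random order, then the first hypergraph with no isolated $s$-set almost surely satisfies (\ref{eq:main}) with $p=(\log N)/\Delta$.
\end{theorem}

Isolated $s$-sets almost surely exist if $d-\log N\to-\infty$, and almost surely do not if $d-\log N\to\infty$. So on the sparse side the theorem applies whenever $\L^{(s)}$ is defined. It gives the sharp form of (\ref{eq:lp}), with the constant
$$c_{r,s}=\frac{\Phi(0,q_1)}{\sqrt q}=
\begin{cases}2/\sqrt q&\mbox{if }q_1\le2,\\ q_1/\sqrt{q(q_1-1)}&\mbox{if }q_1\ge3.\end{cases}$$

\begin{corollary}\label{c1}
Suppose $1-p\gg\log n/n^{r-s}$. Almost surely, either $H=H^r(n,p)$ has an isolated $s$-set, or
$$\bar\lambda^{(s)}(H)-\frac s{n-s}\le\rho(H)\le(c_{r,s}+o(1))\sqrt{\frac{1-p}d}.$$
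If $d/(1-p)\ll n^2$, then the three quantities are asymptotically equal. In the random process, when the last isolated $s$-set disappears, almost surely $\bar\lambda^{(s)}=(c_{r,s}+o(1))/\sqrt{s\log n}$.
\end{corollary}

We have $c_{r,s}\le2$, with equality only for $r=2s$. The condition $q_1\le2$ holds only if $s=1$, $r=2s$, or $(r,s)=(5,2)$. In all other cases the optimal constant exceeds the one suggested by the Semicircle Law. For example, $c_{6,2}=\sqrt3/2>2/\sqrt6$.

For denser hypergraphs, $\bar\lambda^{(s)}-\frac s{n-s}$ can be much smaller than $\sigma$. Our second result gives its asymptotic value. Let
$$\sigma_1=\sqrt{\frac{1-p}{(r-1)\binom{n-1}{r-1}p}}$$
be the value of $\sigma$ for $s=1$.

\begin{theorem}\label{t2}
Suppose $1-p\gg\log n/n^{r-1}$, and let $\theta=\frac{s}{(n-s)\sigma}$. Almost surely, either $H^r(n,p)$ has an isolated $s$-set, or
$$\bar\lambda^{(s)}-\frac s{n-s}=(1+o(1))\cdot
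\begin{cases}2\sigma_1&\mbox{if }s=1,\\ \sigma\big(\Phi(\theta,q_1)-\theta\big)+2s\sigma_1&\mbox{if }s\ge2.\end{cases}$$
\end{theorem}

Thus there are two transitions when $s\ge2$. With $x=d/(1-p)$, the difference is asymptotic to $c_{r,s}/\sqrt x$ for $x\ll n^2$, to $\frac n{(r-s)x}$ for $n^2\ll x\ll n^{s+1}$, and to $2s\sigma_1$ for $x\gg n^{s+1}$.

The last result treats the values of $p$ omitted from Theorem \ref{t1}.

\begin{theorem}\label{t3}
Suppose $1-p\ll\log n/n^{r-s}$. Let $H=H^r(n,p)$ and $m=\max_S(\Delta-d_S)$. Almost surely
$$\rho(H)\ge(1+o(1))\frac{\sqrt{m/q}}\Delta,$$
and $\rho(H)\gg\sigma$ unless $H=K^r_n$. If $\Delta(1-p)=n^{o(1)}$, then equality holds. If $\Delta(1-p)=n^{-\Omega(1)}$, then $\rho(H)=O(1/\Delta)$.
\end{theorem}

\begin{remark}
By Theorem \ref{t3}, the hypothesis of Theorem \ref{t1} cannot be weakened: beyond it, (\ref{eq:lp}) fails for every constant, unless no edge is missing. When $\Delta(1-p)=n^{-\Omega(1)}$, we obtain only the order of $\rho(H)$.
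\end{remark}

We borrow the method of bounding a nonbacktracking operator by traces from \cite{bbk}, and its conversion into a matrix inequality from \cite{adk}. Ihara--Bass formulas with matrix weights appear in \cite{bc}, and nonbacktracking operators of random hypergraphs in \cite{sz}. The separation of low-degree vertices is an idea used in \cite{hkp}. Part (b) of our list is the analogue of the outliers in \cite{adk}, and Theorem \ref{t3} is an analogue of a theorem of Krivelevich and Sudakov \cite{ks}. Part (a) comes from the eigenspaces of the Johnson scheme, which Kothari \cite{kot} also used to study Kikuchi graphs. In our notation, the outliers of \cite{mpt} are $\pm\Phi(0,q_0)$; they do not occur for $\L^{(1)}$.

Section 2 contains the notation and the basic lemmas. Theorem \ref{t1} and Corollary \ref{c1} are proved in section 3, Theorem \ref{t2} in section 4, and Theorem \ref{t3} in section 5.

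\section{Notation and Lemmas}
For matrices, $O(\cdot)$ and $o(\cdot)$ refer to the spectral norm, $A'$ is the transpose of $A$, and $\preceq$ is the positive semidefinite order. A matrix is {\em negligible} if its norm is $O(n^{-c})$ for some constant $c>0$. For a family $B$ of $s$-sets, $I_B$ is the projection onto the coordinates in $B$. An event has {\em very high probability} if it fails with probability $O(n^{-4r})$. We pass to subsequences of $n$ freely in order to separate ranges of $p$.

\subsection{Laplacian eigenvalues and matrix lemmas}
We need some standard facts on the Johnson scheme (see \cite{gm}). For $|R|\le s$, let $f_R\in\R^N$ be the indicator of the $s$-sets containing $R$. There is an orthogonal decomposition $\R^N=V_0\oplus\dots\oplus V_s$, with $\dim V_j=m_j$, such that $V_0\oplus\dots\oplus V_j$ is spanned by the $f_R$ with $|R|=j$. A matrix invariant under the permutations of $[n]$ is scalar on each $V_j$. Let $P_j$ be the projection onto $V_j$, and put
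$$P=P_0+\dots+P_{s-1},\qquad \K=\sum_j\kappa_jP_j=I-\L^{(s)}(K^r_n).$$
The matrix $J=\frac1n\sum_{|R|=s-1}f_Rf_R'$ acts on $V_j$ as $(s-j)(n-s-j+1)/n$. Hence, for large $n$,
\begin{equation}\label{eq:J}
J=PJP\succeq P/2.
\end{equation}

The function $\Phi$ is nondecreasing in both variables and $1$-Lipschitz in $\theta$. Also $\Phi(\theta,a)>\theta$, and $\Phi(\theta,a)-\theta\sim a/\theta$ as $\theta\to\infty$. Solving a quadratic inequality shows that, for $z=t+1/t$ with $0<t<1$,
\begin{equation}\label{eq:phi}
z-\theta-at<0\iff z<\Phi(\theta,a).
\end{equation}

We use three facts about a symmetric matrix $A$ (see \cite{hj}). Adding a symmetric matrix $A_1$ moves each ordered eigenvalue by at most $\|A_1\|$ (Weyl). If $G$ is symmetric and $\|G-I\|\le1/2$, then each ordered eigenvalue of $GAG$ is $1+O(\|G-I\|)$ times that of $A$ (Ostrowski). Taking the Schur complement of a positive definite diagonal block preserves the number of negative eigenvalues.

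For a finite family $(Z_F)$ of real symmetric matrices, define
\begin{equation}\label{eq:XQA}
X=\sum_FZ_F,\qquad Q=\sum_FZ_F^2,\qquad A_\ell=\sum_{\substack{F_1,\dots,F_\ell\\F_i\ne F_{i+1}}}Z_{F_1}\cdots Z_{F_\ell},
\end{equation}
with $A_0=I$, and
\begin{equation}\label{eq:M}
M(t)=I-\sum_FtZ_F(I+tZ_F)^{-1}=I-tX+t^2\sum_FZ_F(I+tZ_F)^{-1}Z_F.
\end{equation}
Let $G=\sum_\ell t^\ell A_\ell$, and let $G_F$ be the sum of its terms with $F_1=F$. Then $G_F=tZ_F(G-G_F)$ and $G=I+\sum_FG_F$. So $M(t)G=I$ as power series. Now suppose that
\begin{equation}\label{eq:hyp}
\max_F\|Z_F\|=o(1),\qquad \|X\|+\|Q\|=O(1).
\end{equation}
For any matrices $U_F$, the Cauchy--Schwarz inequality gives $\|\sum Z_FU_FZ_F\|\le\|Q\|\max\|U_F\|$. Therefore $M(t)=I-tX+t^2Q+o(1)$ uniformly for complex $|t|\le1$. Choose a constant $0<t_0<1/2$ with $\|M(t)-I\|\le1/2$ for $|t|\le2t_0$. By Cauchy's estimate,
\begin{equation}\label{eq:series}
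\|A_\ell\|\le2(2t_0)^{-\ell},\qquad (I-tX+t^2Q)^{-1}=\sum_\ell t^\ell A_\ell+o(1)\quad\mbox{for }|t|\le t_0.
\end{equation}

\begin{lemma}\label{schur}
Assume (\ref{eq:hyp}). Let $\Pi$ be an orthogonal projection, and let the block indices $1$ and $2$ refer to its range and kernel. Suppose that $(Q-I)(I-\Pi)=o(1)$, that $\|X_{22}\|\le2+o(1)$, and that $\Pi A_\ell\Pi=o(1)$ for each fixed $\ell\ge1$. Fix $\tau<1$. Then, uniformly for $z=t+1/t$ with $0<t\le\tau$,
$$X_{11}+X_{12}(z-X_{22})^{-1}X_{21}=tQ_{11}+o(1).$$
\end{lemma}
\pf We must show that
$$f(t):=X_{11}-tQ_{11}+tX_{12}(1+t^2-tX_{22})^{-1}X_{21}$$
is $o(1)$. Let $M_0=I-tX+t^2(\Pi Q\Pi+I-\Pi)$. By (\ref{eq:series}) and the hypotheses, $(M_0^{-1})_{11}=I+o(1)$ on the circle $|t|=t_0$. By the Schur complement formula, the inverse of this block is $I-tf(t)$. So $f=o(1)$ on the circle, and each Taylor coefficient of $f$ is $o(1)$.

Fix $\tau_1\in(\tau,1)$. For complex $|t|\le\tau_1$ and real $|x|\le2+o(1)$, we have $|1+t^2-tx|\ge(1-\tau_1)^2-o(1)$. Hence $f$ is analytic and uniformly bounded on this disc, and its $\ell$-th coefficient is $O(\tau_1^{-\ell})$. Dominated convergence gives $f=o(1)$ for $|t|\le\tau$. \qed

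\subsection{Random hypergraphs}
Let $H=H^r(n,p)$ and $v=d(1-p)$. For an $r$-set $F$, let $\xi_F=1-p$ if $F\in H$, and $\xi_F=-p$ otherwise. Then $\E\xi_F=0$, $|\E\xi_F^k|\le p(1-p)$ for $k\ge2$, and
\begin{equation}\label{eq:xi}
\xi_F^2=p(1-p)+(1-2p)\xi_F.
\end{equation}
Let $K_F(S,T)$ be $1$ if $S$ and $T$ are disjoint subsets of $F$, and $0$ otherwise. Thus $\|K_F\|=q$. Put
$$C=W-\E W=\sum_F\xi_FK_F,\qquad Z_F=\frac{\xi_FK_F}{\sqrt{qv}},\qquad\alpha=\frac Dd,$$
and define $X$, $Q$, $A_\ell$ by (\ref{eq:XQA}). Then
\begin{equation}\label{eq:A}
\A:=I-\L^{(s)}=\alpha^{-1/2}(\K+\sigma X)\alpha^{-1/2},\qquad \sigma X=\frac C{qd}.
\end{equation}
Let $H^*$ be $H$ if $p\le1/2$, and the complement of $H$ otherwise. Its edge probability $p^*$ satisfies $\Delta p^*\le2v$. We write $d_S^*$ for its degrees.

We use three concentration inequalities.
\begin{description}
\item[Bennett:] If $Y_i$ are independent and centered, $|Y_i|\le L$, and $\sum\E Y_i^2\le V$, then $\Pr(|\sum Y_i|\ge x)\le2\exp(-\frac x{2L}\log(1+\frac{Lx}V))$.
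\item[Matrix Bernstein \cite{tropp}:] If $Y_i$ are independent centered symmetric $N\times N$ matrices, $\|Y_i\|\le L$, and $\|\sum\E Y_i^2\|\le V$, then $\Pr(\|\sum Y_i\|\ge x)\le2N\exp(-\frac{x^2}{2V+2Lx/3})$.
\item[Bandeira--van Handel:] Let an $N\times N$ matrix $Y$ have independent centered entries bounded by $L$, whose variances sum to at most $V$ in each row and column. Then $\Pr(\|Y\|\ge5\sqrt V+x)\le2N\exp(-c_0x^2/L^2)$, with $c_0>0$ absolute. (Apply \cite[Corollary 3.12 and Remark 3.13]{bvh} to the symmetric dilation of $Y$.)
\end{description}

\begin{lemma}\label{degree}
(i) Almost surely there is an isolated $s$-set if $d-\log N\to-\infty$, and there is none if $d-\log N\to\infty$.

(ii) If $w\log(1+w/v)=\Omega(\log n)$, then $\max_S|d_S-d|=O(w)$ with very high probability. When $v=\Omega(\log n)$, one may take $w=\sqrt{v\log n}$.
\end{lemma}
\pf The expected number of isolated sets is $N(1-p)^\Delta$. It tends to $\infty$ in the first case of (i) and to $0$ in the second. Two distinct $s$-sets lie in $O(\Delta/n)$ common $r$-sets. So in the first case both are isolated with probability $(1+o(1))(1-p)^{2\Delta}$, and Chebyshev's inequality applies. Part (ii) follows from Bennett's inequality and a union bound. \qed

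The next lemma is the source of the numbers $q_j$ in Theorem \ref{t1}.

\begin{lemma}\label{Q}
If $v=\Omega(\log n)$, then with very high probability
$$Q=I+\sum_{j<s}(q_j-1)P_j+\frac{1-2p}v(D-dI)+o(1).$$
\end{lemma}
\pf The matrix $\E Q=\frac1{q\Delta}\sum K_F^2$ is scalar on each $V_j$. Let $|R|=j$. The value $(\E Q\,f_R)(S)$ depends only on $|S\cap R|$. If $R\subset S$, there are $\Delta$ sets $F\supset S$, then $q$ $s$-sets $T\subset F\setminus S$, and then $q_j$ $s$-subsets of $F\setminus T$ containing $R$. So the value is $q_j$. If $R\not\subset S$, it is $O(1/n)$, since $F$ must contain $S\cup R$. By M\"obius inversion, $\E Q\,f_R$ is a combination of the $f_U$ with $U\subset R$, in which $f_R$ has coefficient $q_j+O(1/n)$. Projecting onto $V_j$ gives $\E Q=\sum_jq_jP_j+O(1/n)$. Note that $q_s=1$.

By (\ref{eq:xi}), $Q-\E Q=\frac{1-2p}{qv}\sum\xi_FK_F^2$. The diagonal of $\sum\xi_FK_F^2$ is $q(D-dI)$. It remains to show that its off-diagonal part is $o(v)$. If $v\ge\log^2n$, this follows from Lemma \ref{degree} and the matrix Bernstein inequality with $L=q^2$ and $V=q^4v$.

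Let $v\le\log^2n$. For an $s$-subset $i$ of $[r]$, let $F[i]$ consist of the elements of $F$ at the positions $i$ in increasing order. For distinct $s$-subsets $i,i'$, let $Y(S,T)$ count the $F\in H^*$ with $F[i]=S$ and $F[i']=T$. The off-diagonal part is a combination of these $O(1)$ matrices $Y-\E Y$, with bounded coefficients. Each $F$ affects one entry of $Y$, so the entries are independent. They are binomial with means $O(n^{-1}\log^2n)$, and the means in a row or column sum to at most $2v$.

Replace each entry by its minimum with a large constant $L$. With very high probability $Y$ is unchanged. Its expectation changes by $o(1)$, and no variance increases. The Bandeira--van Handel inequality now gives $\|Y-\E Y\|=O(\sqrt v+\sqrt{\log n})=o(v)$. \qed

A {\em chain} of length $\ell\ge0$ is a sequence $S_0F_1S_1\cdots F_\ell S_\ell$ of $s$-sets (stops) and $r$-sets (edges) such that
$$S_{i-1}\ne S_i,\qquad S_{i-1}\cup S_i\subset F_i,\qquad F_i\ne F_{i+1}.$$
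It is a {\em walk} if consecutive stops are disjoint. The entries of $A_\ell$ are sums over walks of length $\ell$.

We read a list of chains from left to right, and call a vertex {\em new} at the place where it first occurs. A step $S_{i-1}F_iS_i$ is {\em repeated} if $F_i$ occurred earlier, {\em fresh} if all $r-s$ vertices of $F_i\setminus S_{i-1}$ are new, and {\em defective} otherwise. After a fresh step, $S_i$ contains a vertex lying in no edge read so far except $F_i$. This proves the first half of the following observation; the second half is immediate.
\begin{itemize}
\item[$(*)$] Within a chain, the step after a fresh step is not repeated. If the first stop of a chain contains a new vertex, then its first step is not repeated.
\end{itemize}
A chain in the list is {\em free} if its first stop contains a new vertex and it has no defective step. By $(*)$, all its steps are fresh, and its last stop contains a vertex absent from the earlier chains. Finally, there are $O(n^\nu)$ lists of a given bounded size that cover at most $\nu$ vertices.

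\begin{lemma}\label{short}
Fix $\ell\ge1$ and suppose $v\ge1$. With very high probability, $\|PA_\ell P\|\le n^{-1/4}$ and $|\tr A_\ell|\le Nn^{-1/4}$.
\end{lemma}
\pf Fix $k$. By (\ref{eq:J}), $\|PA_\ell P\|^{2k}\le4^k\,\tr((JA_\ell)^{2k})$. This trace is a sum over lists of $2k$ walks of length $\ell$. The first stop of each walk, except the first walk, has at most one new vertex. The entries of $J$ contribute $O(n^{-2k})$.

A list has nonzero expectation only if each of its $e$ distinct edges occurs at least twice, so $e\le k\ell$. A free walk introduces $\ell$ edges, so at most $k$ walks are free. Every other walk has a defective step or has no new vertex in its first stop. Hence the list covers at most $s-1+k+e(r-s)$ vertices. These lists contribute $O(n^{s-1-k}v^{e-k\ell})$. Thus $\E\|PA_\ell P\|^{2k}=O(n^{s-1-k})$.

Similarly, $(\tr A_\ell)^{2k}$ is a sum over lists of $2k$ closed walks. A closed walk is not free, so such a list covers at most $2k(s-1)+e(r-s)$ vertices. Thus $\E(\tr A_\ell)^{2k}=O(n^{2k(s-1)})$. Both claims follow from Markov's inequality with $k$ large. \qed

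We next show that the $s$-sets of atypical degree are sparse.

\begin{lemma}\label{local}
Suppose $v\le w\le\log^2n$, $w\to\infty$, and $w\log(1+w/v)=\Omega(\log n)$. Fix $\epsilon\in(0,1/2)$ and $\ell\ge0$. Let $B=\{S\colon|d_S-d|>\epsilon w\}$, and let $B_\ell$ consist of the $s$-sets joined to $B$ by a chain in $H^*$ of length at most $\ell$. With very high probability:

(i) for every $S$, only $O(1)$ chains in $H^*$ of length $\ell$ lead from $S$ to $B$;

(ii) $PI_{B_\ell}$ is negligible.

\noindent Suppose further that $p\le1/2$ and $w=v\ge(1-o(1))\log N$. Then almost surely:

(iii) no chain in $H$ of length $1$ or $2$ leads from an $s$-set of degree at most $d^{3/4}$ to $B$.
\end{lemma}
\pf We first show that there is a constant $\gamma\in(0,1)$ such that, for any fixed number $j$ of distinct $s$-sets,
\begin{equation}\label{eq:bad}
\Pr(T_1,\dots,T_j\in B)=O(n^{-\gamma j}),
\end{equation}
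even after conditioning on the status of $O(1)$ given $r$-sets. If all $T_i\in B$, then for some choice of signs the sum $\sum_i\pm(d_{T_i}-d)=\sum_Fc_F\xi_F$ exceeds $\epsilon jw$. Here $|c_F|\le L:=\binom rs$ and $\sum c_F^2\le Lj\Delta$. The conditioned terms contribute $O(1)$. By Bennett's inequality, the other terms exceed $\epsilon jw/2$ with probability at most
$$2\exp\left(-\frac{\epsilon jw}{4L}\log\left(1+\frac{\epsilon w}{2v}\right)\right)\le2\exp\left(-\frac{\epsilon^2j}{8L}\,w\log\left(1+\frac wv\right)\right).$$
This proves (\ref{eq:bad}). Below, $k$ is a large constant, and we use $n^{r-s}p^*\le n^{o(1)}$.

(i) A bounded set of edges supports boundedly many chains of length $\ell$ from $S$. So if the number of chains from $S$ to $B$ exceeds a suitable constant, we can list $k$ of them, each containing an edge absent from the earlier ones. Suppose the list has $e$ edges, and exactly $j$ of its chains have no defective step. By $(*)$, each of these $j$ chains ends with a fresh step, so their last stops are distinct. The list covers at most $s+e(r-s)-(k-j)$ vertices. By (\ref{eq:bad}), the expected number of such lists is at most $n^{s-(k-j)-\gamma j+o(1)}\le n^{s-\gamma k+o(1)}$.

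(ii) Fix an $(s-1)$-set $R$ and $i\le\ell$. Let $\zeta$ count the chains in $H^*$ of length $i$ from a superset of $R$ to $B$. Consider a list of $k$ such chains with $e$ edges, in which $j$ chains are free. It covers at most $j+e(r-s)$ vertices outside $R$, and it has at least $j$ distinct last stops. Hence $\E\zeta^k\le n^{(1-\gamma)k+o(1)}$. So with very high probability every $R$ lies in $O(n^{1-\gamma/2})$ members of $B_\ell$. By (\ref{eq:J}) and the row sum bound,
$$\|PI_{B_\ell}\|^2\le2\|I_{B_\ell}JI_{B_\ell}\|=O(n^{-\gamma/2}).$$

(iii) The expected number of chains of length $1$ or $2$ is $O(Nd^2)$. For closed chains it is $O(Nd^2/n)$, since their second step is defective. Condition on the presence of a chain from $S$ to $T$. If $S\ne T$, count the other edges containing $S$ but not $T$; this count is independent of $d_T$. If $S=T$, count all other edges containing $S$. Either count is binomial with mean $(1-o(1))d$, so it is at most $d^{3/4}$ with probability at most $\exp(-(1-o(1))d)\le n^{o(1)}/N$. By (\ref{eq:bad}), the expected number of forbidden chains is at most $n^{o(1)}(n^{-\gamma}+n^{-1})=o(1)$. \qed

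Two consecutive steps through the same edge can be merged or deleted. So an $s$-set that shares an edge of $H^*$ with a member of $B_\ell$ belongs to $B_{\ell+1}$. Also $|B_\ell|/N=\|P_0I_{B_\ell}\|^2=o(1)$ by (ii).

\section{Proof of Theorem \ref{t1}}
Long walks enter the proof only through the following inequality, which is proved at the end of the section.

\begin{lemma}\label{nb}
Let $h\ge v$ and $h\to\infty$. With very high probability,
$$\pm C\preceq(1+o(1))\left(\sqrt{qh}\,I+\frac1{\sqrt{qh}}\sum_F\xi_F^2K_F^2\right).$$
In particular, if $v\to\infty$, then $\pm X\preceq(1+o(1))(I+Q)$.
\end{lemma}

By Lemma \ref{degree}(i), it suffices to prove Theorem \ref{t1} in three ranges:
\begin{description}
\item[Sparse:] $p\le1/2$ and $(1-o(1))\log N\le v\le\log^2n$.
\item[Middle:] $v\ge\log^2n$.
\item[Dense:] $p>1/2$, $v=\Omega(\log n)$, and $v\le\log^2n$.
\end{description}
Assume that no $s$-set is isolated, and that the conclusions of Lemmas \ref{degree}--\ref{nb} hold. From here the argument is deterministic. Lemmas \ref{degree}, \ref{Q}, and \ref{nb} give (\ref{eq:hyp}).

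In the sparse and dense ranges, take $B$ from Lemma \ref{local} with $w=v$. In the middle range, take $B=B_1=\emptyset$. In all cases $B$ contains every $S$ with $b_S>2$, and such sets occur only in the dense range. Put
$$I^\circ=I-I_B,\qquad Z_F^\circ=I^\circ Z_FI^\circ,\qquad\Theta=\sum_{j<s}\theta_jP_j,$$
and define $X^\circ$, $Q^\circ$, $A_\ell^\circ$ from $(Z_F^\circ)$ by (\ref{eq:XQA}). Let $\beta$ be the diagonal matrix with $\beta_S=\sqrt{d/d_S}$ if we are in the sparse range and $S\in B$, and with $\beta_S=1$ otherwise.

\begin{lemma}\label{reduce}
For fixed $\epsilon$ and $\ell\ge1$, the following hold.

(i) $Q^\circ=I^\circ QI^\circ+o(1)$, and $\|Q^\circ-I^\circ-\sum_{j<s}(q_j-1)P_j\|\le\epsilon+o(1)$.

(ii) $(P+I_{B_1})A_\ell^\circ(P+I_{B_1})=o(1)$.

(iii) $\beta(X+\Theta)\beta=X^\circ+\Theta+Y+Y'+o(1)$ for a matrix $Y=I_{B_1\setminus B}YI_B$. On $\R^B$ we have $Y'Y=I+o(1)$ in the sparse range, and $Y'Y={\rm diag}(b_S)+o(1)$ in the dense range.
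\end{lemma}
\pf In the middle range this follows from Lemmas \ref{degree}--\ref{short}, with $Y=0$. Consider the other two ranges.

(i) We have $I^\circ QI^\circ-Q^\circ=\sum_FI^\circ Z_FI_BZ_FI^\circ$. The terms with $F\notin H^*$ give row sums $O(p^*)$. By Lemma \ref{local}(i), the others give row sums $O(1/v)$. This proves the first claim. The second follows from Lemmas \ref{Q} and \ref{local}(ii).

(ii) Write $\sum_F|\xi_F|K_F/\sqrt{qv}=Z=Z_1+Z_0$, where $Z_1$ collects the terms with $F\in H^*$. These three matrices have row sums $O(\sqrt v)$, and $X=\pm(Z_1-Z_0)$. The entries of $Z_0$ are $O(\sqrt v/N)$, so $Z_0I_{B_k}$ is negligible for each fixed $k$, by Lemma \ref{local}(ii). The nonzero rows of $Z_1^kI_{B_1}$ lie in $B_{k+1}$. Therefore, for $i\le\ell$,
\begin{equation}\label{eq:tele}
(Z^i-Z_1^i)I_{B_1}=\sum_{k<i}Z^{i-1-k}Z_0Z_1^kI_{B_1}\quad\mbox{is negligible.}
\end{equation}
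Let $U$ be any matrix whose entries are bounded in absolute value by those of $\sum_{i=0}^\ell Z^iI_{B_1}Z^{\ell-i}$. Then $\|U\|\le n^{o(1)}$, and $(I-I_{B_{\ell+1}})U$ is negligible by (\ref{eq:tele}). So $PU$ is negligible by Lemma \ref{local}(ii). This applies to $A_\ell^\circ I_{B_1}$, and to $A_\ell-A_\ell^\circ$, which is a sum over the walks that visit $B$. With Lemma \ref{short}, we get $PA_\ell^\circ I_{B_1}=o(1)$ and $PA_\ell^\circ P=o(1)$.

It remains to bound $I_{B_1}A_\ell^\circ I_{B_1}$. By (\ref{eq:tele}), we may keep only the walks in $H^*$. Consider such a walk from a given $S_0$ that avoids $B$ and ends in $B_1$. Some $F\in H^*$ contains $S_\ell$ and a set $T\in B$. If $F\ne F_\ell$, append $FT$ to the walk; otherwise replace $S_\ell$ by $T$. The result is a chain from $S_0$ to $B$, and each chain arises from $O(1)$ walks. By Lemma \ref{local}(i), the remaining symmetric matrix has absolute row sums $O(v^{-\ell/2})$.

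(iii) If $\beta\ne I$, then $\|\beta\|$ and $\|\Theta\|$ are $O(\sqrt d)$, and $(\beta-I)P$ is negligible. So $\beta\Theta\beta=\Theta+o(1)$. Put $Y=\pm I^\circ Z_1I_B\beta$, with the same sign as above. Since $Z_0I_B$ is negligible,
$$\beta X\beta=X^\circ+Y+Y'\pm\beta I_BZ_1I_B\beta+o(1).$$
By Lemma \ref{local}(iii), $\beta_S\le v^{1/8}(1+o(1))$ whenever a chain in $H^*$ of length $1$ or $2$ joins $S$ to $B$. So, by Lemma \ref{local}(i), $\beta I_BZ_1I_B\beta$ has row sums $O(v^{-1/4})$.

For $S,S_2\in B$, the entry $Y'Y(S,S_2)$ is $\beta_S\beta_{S_2}(1-p^*)^2/(qv)$ times the number of pairs of one-step walks $SF_1T$, $TF_2S_2$ in $H^*$ with $T\notin B$. The pairs with $F_1=F_2$ and $S_2=S$ number $qd_S^*$, less those with $T\in B$. Each of these missing pairs, and each pair of another kind, yields a chain of length $1$ or $2$ from $S$ to $B$, and each chain arises $O(1)$ times. So their total effect on a row is $O(v^{1/4}/v)$. Thus $Y'Y={\rm diag}(\beta_S^2d_S^*/v)+o(1)$ on $\R^B$. This is the claim, since $v\sim\Delta p^*$ and $d_S^*=O(v)$. \qed

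\pfof{Theorem \ref{t1}} By a diagonal argument, we may let $\epsilon\to0$ so slowly that Lemma \ref{reduce} and the estimate $PI_{B_1}=o(1)$ remain true. Note that $\|Y\|=O(1)$. Let $\mu_0\ge\dots\ge\mu_{N-1}$ be the eigenvalues of
$$\M=X^\circ+\Theta+Y+Y'.$$
Put $z_0=\Phi(\theta_0,q_0)$. We have $\theta_0\sim1/\sigma\to\infty$, while $z_k=O(1+\frac1{n\sigma})$ for $k\ge1$. So $z_0\ge z_1$ and $\Phi(-\theta_0,q_0)=2$ for large $n$. We first prove
\begin{equation}\label{eq:mu}
\max_{0\le k\le N-1}|\mu_k-z_k|=o(1).
\end{equation}

{\em The outliers.} Let $\Pi$ project onto ${\rm range}(P)+\R^{B_1}$. This space is the orthogonal sum of ${\rm range}(P)$ and $P_s\R^{B_1}$. Since $PI_{B_1}=o(1)$, polar decomposition gives an isometry from $\R^{B_1}$ onto $P_s\R^{B_1}$ that differs from the inclusion by $o(1)$. We use it to identify these two spaces. In particular $\Pi=P+I_{B_1}+o(1)$.

By Lemma \ref{reduce}, $(Q^\circ-I)(I-\Pi)=o(1)$ and $\Pi A^\circ_\ell\Pi=o(1)$. Compressing the inequality of Lemma \ref{nb} to the kernel of $\Pi$ gives $\|X^\circ_{22}\|\le2+o(1)$. Hence Lemma \ref{schur} applies to $(Z_F^\circ)$.

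Fix $\delta>0$, and let $z=t+1/t\ge2+\delta$ with $0<t<1$. The matrices $\Theta$ and $Y+Y'$ vanish on the kernel of $\Pi$, so the $22$-block of $z-\M$ is positive definite. By Lemma \ref{schur}, its Schur complement is $\Sigma(z)+o(1)$, uniformly in $z$, where
$$\Sigma(z)=\Big(\sum_{j<s}(z-\theta_j-q_jt)P_j\Big)\oplus\begin{pmatrix}z&-Y'\\-Y&z-t\end{pmatrix}.$$
The second summand acts on $\R^B\oplus\R^{B_1\setminus B}$. The unbounded terms $z$ and $\Theta$ cause no error, since they respect the orthogonal sum exactly.

As $z-t=1/t$, the second summand has as many negative eigenvalues as $z-tY'Y$. By (\ref{eq:phi}), the number of negative eigenvalues of $\Sigma(z)$ is therefore
$$\nu(z)=\sum_{j<s\colon\Phi(\theta_j,q_j)>z}m_j+\#\{y\colon\Phi(0,\max\{y,2\})>z\},$$
where $y$ runs over the eigenvalues of $Y'Y$, with multiplicity. Since $t$ decreases with $z$, we have $\Sigma(z+\delta)\succeq\Sigma(z)+\delta I$. So, for large $n$ and all $z\ge2+2\delta$,
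$$\nu(z+\delta)\le\#\{k\colon\mu_k>z\}\le\nu(z-\delta).$$
As $\delta$ is arbitrary, Lemma \ref{reduce}(iii) gives $\max\{\mu_k,2\}=\max\{z_k,2\}+o(1)$, uniformly in $k$. The same argument for $-\M$ gives $\min\{\mu_k,-2\}=\min\{z_k,-2\}+o(1)$.

{\em The bulk.} By (\ref{eq:series}) and Lemma \ref{short}, $\frac1N\tr(I-tX+t^2Q)^{-1}\to1$ for small $t>0$. By Lemma \ref{Q}, $Q-I$ is a matrix of rank $o(N)$ plus $o(1)$. It follows that $\frac1N\tr(t+1/t-X)^{-1}\to t$ for all small $t>0$. This limit is the Stieltjes transform of the Semicircle Law on $[-2,2]$. Since $\|X\|=O(1)$, the empirical spectral distribution of $X$ converges to that law. The same holds for $\M$, because $\M-X$ has rank $o(N)$. The quantile function of the law maps $[0,1]$ continuously onto $[-2,2]$. So the truncations of $\mu_k$ and $z_k$ to $[-2,2]$ differ by $o(1)$, uniformly in $k$. This proves (\ref{eq:mu}).

{\em The normalization.} Let $G=\alpha^{-1/2}\beta^{-1}$. By (\ref{eq:A}) and Lemma \ref{reduce}(iii),
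$$\frac{\A-\kappa_sI}\sigma=G(\M+o(1))G+\frac{\kappa_s}\sigma(\alpha^{-1}-I).$$
In the sparse range, the last term is $O(d^{3/2}/n)$. Also $G-I=O(\epsilon)$, and $z_k=O(1)$ for $k\ge1$. In the other ranges, Lemma \ref{degree} gives $\alpha-I=O(\sigma\sqrt{\log n})=o(1)$. There the last term is $O(\sqrt{\log n}/n)$, and for $k\ge1$,
$$|z_k|\,\|G-I\|=O\big((\sigma+1/n)\sqrt{\log n}\big)=o(1).$$
In every range, (\ref{eq:main}) now follows from (\ref{eq:mu}) and the theorems of Weyl and Ostrowski.

{\em The process.} Give the $r$-sets independent uniform labels in $[0,1]$, and let $H_p$ consist of those with label at most $p$. Put $\Delta p_\pm=\log N\pm\log\log N$. By Lemma \ref{degree}(i), the last isolated $s$-set almost surely disappears between $p_-$ and $p_+$. Divide $[p_-,p_+]$ into $n^{3r}$ equal intervals. Almost surely none contains two labels, so the hypergraph in question equals $H_p$ for some division point $p$. By a union bound, the conclusions that have very high probability hold at all division points.

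The only other input is Lemma \ref{local}(iii). If it fails for some $p\in[p_-,p_+]$, then $H_{p_+}$ has a chain of length $1$ or $2$ from a set $S$ to a set $T$ with the following properties. The degree of $S$ in $H_{p_-}$ is at most $(\Delta p_+)^{3/4}$, and $T$ belongs to the family $B$ defined with $\epsilon/2$ for $H_{p_-}$ or for $H_{p_+}$. The count in the proof of (iii) shows that the expected number of such chains is $o(1)$. So (\ref{eq:main}) holds at the relevant division point. Replacing that point by $(\log N)/\Delta$ changes each $\sigma z_k$ by $o(\sigma)$. \qed

\pfof{Corollary \ref{c1}} Since $\Delta(1-p)\gg\log n$, Bennett's inequality shows that almost surely all $b_S\le2$. The nontrivial eigenvalues for $K_n^r$ are $1-\kappa_s-\sigma\theta_j$, with multiplicity $m_j$, for $1\le j\le s$. For $j<s$, match the copies of $\theta_j$ with the copies of ${\rm sign}(\theta_j)\Phi(|\theta_j|,q_j)$ in the list $(z_k)$. Match the copies of $\theta_s=0$ with the remaining terms. By the properties of $\Phi$, and since $q_j\le q_1$, matched numbers differ by at most $\Phi(0,q_1)$. Matching in decreasing order does at least as well. So $\rho(H)\le(\Phi(0,q_1)+o(1))\sigma$.

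If $d/(1-p)\ll n^2$, then $1/n=o(\sigma)$, and $\theta_j=o(1)$ for $j\ge1$. Theorem \ref{t1} then gives $\bar\lambda^{(s)}=(\Phi(0,q_1)+o(1))\sigma$. The same applies to the process. \qed

\pfof{Lemma \ref{nb}} In this proof, let $Z_F=\xi_FK_F/\sqrt{qh}$, and define $X$, $Q$, $M(t)$ accordingly. Let $\NB$ be the block matrix indexed by $r$-sets whose $(F_1,F_2)$-block is $Z_{F_2}$ if $F_1\ne F_2$, and $0$ otherwise. Put $\ell=\lceil\omega\log n\rceil$, where $\omega=\min\{h^{1/8},\log n\}\to\infty$. We claim that
\begin{equation}\label{eq:trace}
\E\,\tr\big(\NB^\ell(\NB^\ell)'\big)\le n^{r+s+1}.
\end{equation}

Assume this. By Markov's inequality, with very high probability all eigenvalues of $\NB$ have modulus at most $n^{O(1/\ell)}=1+o(1)$. Suppose $M(t)x=0$ with $x\ne0$ and $|t|\le1$. The vectors $y_F=(I+tZ_F)^{-1}x$ satisfy $x=\sum_FtZ_Fy_F$ and $y_F=x-tZ_Fy_F$. So $y=t\NB y$, and $|t|\ge1-o(1)$. Since $M(0)=I$, continuity shows that $M(\pm t_1)$ is positive definite for some $t_1=1-o(1)$. By (\ref{eq:M}), $\pm t_1X\preceq I+(1+o(1))Q$, which is the lemma.

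We now prove (\ref{eq:trace}). The trace is a sum over pairs of walks of length $\ell$ with a common first stop, and each pair occurs at most $n^r$ times. We need only the pairs in which every edge occurs at least twice. If there are $e\le\ell$ distinct edges, then the expected weight has modulus at most $(p(1-p))^e(qh)^{-\ell}$. We count such pairs with exactly $g$ defective steps, where $g\le e$.

{\em The pattern.} A {\em run} is a maximal sequence of consecutive fresh steps in one walk. By $(*)$, each run is followed by a defective step or by the end of a walk. So there are at most $g+2$ runs. The pattern of step types is determined by the positions of the defective steps and by $g+2$ run lengths, possibly zero. Hence there are at most $(2\ell)^{2g+2}$ patterns.

{\em The structure of the edges.} Call an edge {\em special} if it first occurs at a defective step or at the first step of a run. There are at most $2g+2$ special edges. Any other edge $F$ first occurs at a fresh step that directly follows a fresh step, whose edge we call $F^-$. Consecutive stops are disjoint, so the stop between $F^-$ and $F$ consists of vertices introduced by $F^-$. Thus, among the earlier edges, $F$ meets only $F^-$, and it does so exactly in that stop. The map $F\mapsto F^-$ is injective. Hence each vertex lies in at most two nonspecial edges, and in at most $2g+4$ edges altogether.

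Call an edge {\em plain} if it is not special and meets no special edge. At most $(2r+1)(2g+2)$ edges are not plain. A plain edge meets at most two other edges, and the intersections are disjoint $s$-sets. Since every edge occurs at least twice, at most $O(g+1)+2(\ell-e)$ steps use edges that are not plain.

{\em The choices.} Fix the pattern. The first stop has $N$ choices. A fresh step has at most $q\Delta$ choices. A defective step has $q\Delta\cdot O(\ell/n)$ choices, since its edge contains an earlier vertex outside the current stop.

At a repeated step, list the pairs $(F_i,S_i)$ that extend the walk through an edge already seen. If the pattern says that the next step of this walk is also repeated, keep only the pairs for which $S_i$ lies in a second edge already seen. This list is determined by the pattern and the earlier steps, and it has at most $q(2g+4)$ entries. It has exactly one entry if $i>1$, the next step is repeated, and the actual edges $F_{i-1}$ and $F_i$ are plain. Indeed, $F_i$ is then the only edge besides $F_{i-1}$ containing $S_{i-1}$, and $S_i$ is the only $s$-subset of $F_i$ besides $S_{i-1}$ lying in another edge.

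Every other repeated step is first or last in its walk, or directly precedes the first occurrence of a special edge, or uses or directly follows an edge that is not plain. There are at most $L=O(g+1)+4(\ell-e)$ such steps. Record the chosen entry only when the list has more than one entry. After padding, the record is a word of length $L$ over $q(2g+4)$ letters. Together with the other choices, it determines the pair of walks.

{\em The sum.} Since $\Delta p(1-p)\le h$ and $g\le\ell$, the pairs with given $e$ and $g$ contribute at most
$$N\,\ell^{O(g+1)}\,n^{-g}\left(\frac{q(2g+4)}{h^{1/4}}\right)^{4(\ell-e)}.$$
For $x>0$ we have $x^{4(\ell-e)}\le\exp(4\ell x)$. Both $\log\ell$ and $\ell h^{-1/4}$ are $o(\log n)$. So the contribution is at most $Nn^{-g+o(1)(g+1)}$, uniformly in $e$ and $g$. The sum over $e\le\ell$ and $g\ge0$ is at most $n^{s+1}$ for large $n$. This proves (\ref{eq:trace}). \qed

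\section{The spectral radius}
When $\sigma\ll1/n$ and $s\ge2$, the error in Theorem \ref{t1} is too large to give Theorem \ref{t2}. We use an exact relation between $\L^{(s)}$ and $\L^{(1)}$.

\begin{lemma}\label{linear}
Suppose no $s$-set is isolated. The compression of $\A$ to $\alpha^{1/2}(V_0\oplus V_1)$ has the eigenvalues $\frac{s\mu}{1+(s-1)\mu}$, where $\mu$ runs over the eigenvalues of $I-\L^{(1)}$.
\end{lemma}
\pf Each $f\in V_0\oplus V_1$ has the form $f(S)=\sum_{i\in S}x_i$ for a unique $x\in\R^n$. Let $W_1$ and $D_1$ be the matrices $W$ and $D$ for $s=1$. Counting inside each edge gives
\begin{align*}
\frac1qf'Wf&=\binom{r-2}{s-1}\frac{q_1}q\,x'W_1x=\binom{r-1}{s-1}\frac s{r-1}\,x'W_1x,\\
f'Df&=\binom{r-1}{s-1}\Big(x'D_1x+\frac{s-1}{r-1}\,x'W_1x\Big).
\end{align*}
Now diagonalize the forms $W_1/(r-1)$ and $D_1$ simultaneously. \qed

\pfof{Theorem \ref{t2}} For $s=1$, almost surely the list $(z_k)$ has only part (c). By Theorem \ref{t1}, the extreme nontrivial eigenvalues of $I-\L^{(1)}$ are
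\begin{equation}\label{eq:s1}
-\frac1{n-1}\pm(2+o(1))\sigma_1.
\end{equation}
This settles $s=1$. From now on $s\ge2$, so $\sigma_1$ has order $\sigma n^{-(s-1)/2}=o(\sigma)$.

Suppose $\theta=O(1)$. Then $1-p=\Omega(1)$, $\theta_1=-\theta+o(1)$, and $\kappa_j=o(\sigma)$ for $j\ge2$. Theorem \ref{t1} gives $\bar\lambda^{(s)}=\sigma\Phi(\theta,q_1)+o(\sigma)$. This suffices, since $\sigma\theta=\frac s{n-s}$ and $\Phi(\theta,q_1)-\theta=\Omega(1)$.

Suppose $\theta\to\infty$, that is, $\sigma=o(1/n)$. Then $d=\Omega(n^2)$, and almost surely no $s$-set is isolated. We must show
\begin{equation}\label{eq:goal}
\bar\lambda^{(s)}=\frac s{n-s}+(1+o(1))\Big(\frac{q_1n\sigma^2}s+2s\sigma_1\Big).
\end{equation}
Put $\eta=\|\alpha-I\|$. If $v\ge\log^2n$, then $\eta=O(\sigma\sqrt{\log n})$ and $\|X\|=O(1)$, as in section 3. If $v\le\log^2n$, then $p\to1$. In this case let $w=1$ when $v\le n^{-1/2}$, and $w=\log^2n$ otherwise. Lemma \ref{degree} and the row sum bound give $\eta+\|\sigma X\|=O(w/\Delta)$. In both cases $\eta^2+\|\sigma X\|=o(1/n)$.

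Let $U_1$ be the orthogonal complement of the trivial eigenspace $\alpha^{1/2}V_0$ within $\alpha^{1/2}(V_0\oplus V_1)$. Let $U_2$ be the orthogonal complement of $\alpha^{1/2}(V_0\oplus V_1)$; its projection is $\Pi_2=I-P_0-P_1+O(\eta)$. Write $\A_{ij}$ for the blocks of $\A$ on $U_1\oplus U_2$. By Lemma \ref{linear} and (\ref{eq:s1}), $\A_{11}=-\frac s{n-s}I+O(\sigma_1)$, and its least eigenvalue is $-\frac s{n-s}-(2s+o(1))\sigma_1$.

Let $y=\alpha^{1/2}f$ be a unit vector. If $y\in U_2$, then $(P_0+P_1)\alpha f=0$, so $(P_0+P_1)f=O(\eta)$. Since $y'\A y=f'(\K+\sigma X)f$, we get
$$\|\A_{22}\|=O(\eta^2+n^{-2}+\|\sigma X\|)=o(1/n).$$
If $y\in U_1$, then $f\in V_0\oplus V_1$ and $P_0f=O(\eta)$. So $\K f=O(\eta+1/n)$ and $\Pi_2\alpha^{1/2}\K f=0$. Hence
\begin{equation}\label{eq:A21}
\A_{21}y=\sigma\Pi_2\alpha^{-1/2}Xf+O(\eta^2+\eta/n).
\end{equation}
In particular $\A_{21}=o(1/n)$. Thus the least eigenvalue of $\A$ is $-\bar\lambda^{(s)}$, and $\bar\lambda^{(s)}\sim s/n$. By the Schur complement formula, $-\bar\lambda^{(s)}$ is also the least eigenvalue of
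$$\A_{11}-\A_{12}(\bar\lambda^{(s)}+\A_{22})^{-1}\A_{21}.$$
The inverse here is $\frac ns(I+o(1))$. So (\ref{eq:goal}) follows once we show
\begin{equation}\label{eq:second}
\A_{12}\A_{21}=q_1\sigma^2I+o(\sigma^2+\sigma_1/n).
\end{equation}

Let $v\ge\log^2n$. The error in (\ref{eq:A21}) is then $o(\sigma)$. By Lemma \ref{short}, $PXP=o(1)$, so $\A_{21}y=\sigma XP_1f+o(\sigma)$, where $\|P_1f\|=1+o(1)$. Since $X^2=Q+A_2$, Lemmas \ref{degree}--\ref{short} give $P_1X^2P_1=q_1P_1+o(1)$. This proves (\ref{eq:second}).

Let $v\le\log^2n$. Both $\|\A_{21}\|^2$ and $\sigma^2$ are $O(w^2/\Delta^2)=O(w^2/(n^s\Delta))$. On the other hand, $\sigma_1/n$ has order $\sqrt{n^{s-1}v}/(n^s\Delta)$. The hypothesis gives $n^{s-1}v\to\infty$, so $w^2=o(\sqrt{n^{s-1}v})$ for either choice of $w$. Again (\ref{eq:second}) holds. \qed

\section{Nearly complete hypergraphs}
\pfof{Theorem \ref{t3}} Here $v\sim\Delta(1-p)=o(\log n)$ and $d\sim\Delta$. Let $W^*=\sum_{F\in H^*}K_F$, so that
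$$C=-W^*+q\Delta(1-p)\K.$$
By Lemma \ref{degree}, almost surely $m=O(\log n)$. So $\|C\|=O(m+v)=O(\log n)$ and $\alpha-I=O((\log n)/\Delta)$. By Ostrowski's theorem, the nontrivial eigenvalues of $\A$ differ by $o(1/\Delta)$ from the corresponding eigenvalues of $\K+C/(qd)$. Put $\Gamma=qd(\K-\kappa_sI)$. Up to $o(1)$, then, $qd\rho(H)$ is the largest difference between corresponding eigenvalues of $\Gamma+C$ and $\Gamma$, the top ones excluded. In particular,
\begin{equation}\label{eq:up}
qd\rho(H)\le\|C\|+o(1).
\end{equation}

{\em The lower bound.} We may assume $m\ge1$. Let $x\in V_s$ be a unit eigenvector of $P_sCP_s$ whose eigenvalue $\mu$ has the largest modulus. The kernel of $\Gamma$ is $V_s$, and its nonzero eigenvalues have modulus $\Omega(n)$. Let $\Gamma^+$ be its pseudoinverse. Then
$$(\Gamma+C-\mu)(x-\Gamma^+Cx)=-(C-\mu)\Gamma^+Cx=o(1).$$
So $\Gamma+C$ has an eigenvalue $\mu+o(1)$, which is not its top one. Hence
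$$qd\rho(H)\ge|\mu|-o(1)=\|P_sW^*P_s\|-o(1).$$
Choose $S$ with $d_S^*=m$, and recall that $f_S$ is its coordinate vector. The vector $W^*f_S$ has nonnegative integer entries with sum $qm$, so its norm is at least $\sqrt{qm}$. By symmetry, $\|Pf_T\|^2={\rm rank}(P)/N=O(1/n)$ for every $s$-set $T$. So $PW^*f_S$ and $W^*Pf_S$ are $o(1)$. Thus $\|P_sW^*P_s\|\ge\sqrt{qm}-o(1)$, as required.

{\em The upper bound.} If $v=n^{-\Omega(1)}$, then Lemma \ref{degree} with $w=1$ gives $m=O(1)$, and (\ref{eq:up}) gives $\rho(H)=O(1/\Delta)$.

Let $v=n^{o(1)}$, and define $w$ by $w\log(1+w/v)=\log n$. Then $w\to\infty$ and $v\ll w\ll\log n$. We claim that almost surely $m\ge w/4$. Take $\Omega(n)$ disjoint $s$-sets in the first half of $[n]$. For each, count the edges of $H^*$ that contain it and have their other vertices in the second half. These counts are independent binomials with mean $\bar v$ of order $v$. Each equals $k=\lceil w/4\rceil$ with probability at least $(\bar v/k)^k\exp(-2\bar v)=n^{-1/4+o(1)}$. The claim follows.

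Fix $\epsilon$, take $B$ from Lemma \ref{local}, and put $I^\circ=I-I_B$. The matrix $\sum\xi_F^2K_F^2$ is at most $q^2$ times the diagonal matrix with entries $\sum_{F\supset S}\xi_F^2$. By (\ref{eq:xi}), these entries are at most $2\epsilon w$ for $S\notin B$. Lemma \ref{nb} with $h=\epsilon w$ gives $\|I^\circ CI^\circ\|=O(\sqrt{\epsilon w})$, with a constant independent of $\epsilon$.

By Lemma \ref{local}(ii), $CI_B=-W^*I_B+o(1)$. By Lemma \ref{local}(i), the row sums of $I_BW^*I_B$ are $O(1)$, and those of $I_B(W^*)^2I_B$ are at most $qm+O(1)$. Therefore
$$\|C\|\le\|I^\circ CI^\circ\|+\|I^\circ CI_B\|+\|I_BCI_B\|\le\sqrt{qm}+O(\sqrt{\epsilon w})+O(1).$$
Since $m\ge w/4\to\infty$ and $\epsilon$ is arbitrary, (\ref{eq:up}) gives the asserted equality.

Finally, $\sigma\sim\sqrt{v/q}/\Delta$, so $\rho(H)/\sigma\ge(1+o(1))\sqrt{m/v}$. If $v\to0$ and $H\ne K_n^r$, this tends to infinity because $m\ge1$. If $v=\Omega(1)$, it does so because $m\ge w/4\gg v$. \qed

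\end{document}
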